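\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of Theorem #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Induced forests and star forests in sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every bipartite graph with $n$ vertices and average degree at most $d$ has an induced star forest on at least $(\frac12+c2^{-d/2})n$ vertices, and that this is best possible up to the absolute constant $c$. For arbitrary induced forests, we show that the guaranteed excess over $n/2$ lies between $c2^{-4d/9}n$ and $C7^{-d/8}n$. This solves a problem of Alon up to a constant factor in the exponent and answers a question of Conlon, Fox and Sudakov.
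\end{abstract}

\section{Introduction}

The larger side of a bipartite graph induces a forest containing at least half of the vertices. We study how much more can be guaranteed when the graph is sparse. A {\it star forest} is a forest with no path on four vertices, that is, one whose components are stars. Write $a(G)$ and $s(G)$ for the largest number of vertices in an induced forest and an induced star forest of $G$, respectively. For $d\geq 1$, let
\[\delta(d)=\inf_G \frac{a(G)}{|V(G)|}-\frac12 \qquad\mbox{and}\qquad \sigma(d)=\inf_G \frac{s(G)}{|V(G)|}-\frac12,\]
where $G$ ranges over all bipartite graphs of average degree at most $d$. Clearly $\sigma(d)\leq\delta(d)$.

Prompted by a conjecture on planar bipartite graphs (see \cite{AW, WXY}), Alon \cite{Al} proved that
\[e^{-O(d^2)}\leq\sigma(d)\leq\delta(d)\leq e^{-\Omega(\sqrt d)}\]
and raised the problem of closing the gap. Conlon, Fox and Sudakov \cite[Theorem 2.1]{CFS} improved the lower bound to $\sigma(d)\geq(2^7d^2)^{-4d}$ for integer $d$ and asked whether the upper bound can be improved to $e^{-\Omega(d)}$. As far as we know, these were the best bounds available. The picture for regular graphs is quite different, since Alon, Mubayi and Thomas \cite{AMT} showed that the excess is then of order $d^{-2}$.

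We prove that there are absolute constants $c,C>0$ such that, for all $d\geq1$,
\[c\,2^{-d/2}\leq\sigma(d)\leq C\,2^{-d/2}\qquad\mbox{and}\qquad c\,2^{-4d/9}\leq\delta(d)\leq C\,7^{-d/8}.\]
The first pair of bounds gives the optimal form of the theorem of Conlon, Fox and Sudakov. The second shows that $\delta(d)=e^{-\Theta(d)}$, which answers their question. Together they show that star forests, from which both earlier lower bounds were obtained, give an exponentially smaller excess than general forests. We do not determine the base of the exponential for $\delta(d)$.

In Section \ref{sec:degrees}, we prove a sharp bound for induced star forests in terms of the degree sequence. The lower bound on $\sigma(d)$ is proved in Section \ref{sec:stars} and that on $\delta(d)$ in Section \ref{sec:forests}. In Section \ref{sec:constructions}, which can be read independently of the other proofs, we construct the graphs giving both upper bounds.

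For a vertex $v$ and a set of vertices $A$, we write $\deg_A(v)$ for the number of neighbors of $v$ in $A$. Parts of a partition are allowed to be empty. The multiplicative constants in our bounds have been left unoptimized.

\section{Star forests and degree sequences}\label{sec:degrees}

Let $G$ be a bipartite graph with parts $X$ and $Y$. As in \cite{Al, CFS}, we look for a star forest made of most of $Y$ and a small part of $X$. For $A\subseteq X$, let $\tau(A)$ be the number of vertices with at least two neighbors in $A$, and set
\[f_X=\max_{A\subseteq X}\big(|A|-\tau(A)\big)\geq0.\]
Define $f_Y$ symmetrically. The set $A\cup\{y\in Y:\deg_A(y)\leq1\}$ induces a star forest, so $s(G)\geq|Y|+f_X$. Averaging this with the symmetric inequality, we get
\begin{equation}\label{eq:s}
s(G)\geq\tfrac12\big(|V(G)|+f_X+f_Y\big).
\end{equation}
The main result of this section is a bound on $f_X$ in the spirit of the Caro--Wei bound for independent sets.

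\begin{theorem}\label{thm:kraft}
Every bipartite graph with parts $X$ and $Y$ satisfies
\[f_X\geq\sum_{x\in X}2^{-\deg(x)}.\]
\end{theorem}

We will cut $X$ in two repeatedly, each time separating the neighborhoods of many vertices of $Y$. The cuts come from Rado's theorem on independent transversals \cite{Ra}, in the defect form due to Perfect \cite{Pe}.

\begin{lemma}\label{lem:rado}
Let $(E_y)_{y\in Y}$ be a finite family of subsets of a matroid with rank function $r$. The largest size of an independent set whose elements can be assigned to distinct indices $y$, each element lying in its assigned set $E_y$, is
\[\min_{Z\subseteq Y}\Big(r\Big(\bigcup_{y\in Z}E_y\Big)+|Y\setminus Z|\Big).\tag*{$\Box$}\]
\end{lemma}

The next lemma is a version of Lov\'asz's observation \cite{Lo} that a hypergraph whose edges can be shrunk to a forest is two-colorable, combined with the rank formula for the hypergraphic matroid (see \cite{FKK}).

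\begin{lemma}\label{lem:split}
Every $A\subseteq X$ has a partition $A=A_1\cup A_2$ such that at least $|A|-f_X$ vertices of $Y$ have a neighbor in both $A_1$ and $A_2$.
\end{lemma}

\begin{proof}
Consider the cycle matroid of the complete graph on $A$, and let $E_y$ be the set of pairs of neighbors of $y$ in $A$. Given $Z\subseteq Y$, form $S$ by taking one vertex from each component of the graph with vertex set $A$ and edge set $\bigcup_{y\in Z}E_y$. This edge set has rank $|A|-|S|$. No vertex of $Z$ has two neighbors in $S$, so $|Y\setminus Z|\geq\tau(S)\geq|S|-f_X$. The minimum in Lemma \ref{lem:rado} is therefore at least $|A|-f_X$. Hence there is a forest on $A$ with at least $|A|-f_X$ edges, taken from sets $E_y$ with distinct indices. Let $A_1$ and $A_2$ be the classes of a proper two-coloring of this forest.
\end{proof}

We state the iteration in a general form, since it will be needed again.

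\begin{lemma}\label{lem:iterate}
Let $\Psi$ be a non-negative function on the subsets of $X$ and let $f\geq0$. Suppose that every $A\subseteq X$ has a partition $A=A_1\cup A_2$ with
\begin{equation}\label{eq:rec}
\Psi(A)\geq\Psi(A_1)+\Psi(A_2)+|A|-f.
\end{equation}
Then $\Psi(A)\geq k|A|-(2^k-1)f$ for every $A\subseteq X$ and every integer $k\geq0$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\geq1$, induction applied to $A_1$ and $A_2$ gives
\[\Psi(A)\geq(k-1)|A|-2(2^{k-1}-1)f+|A|-f=k|A|-(2^k-1)f,\]
as required.
\end{proof}

If $\Psi(A)=\sum_{y\in Y}\max(\deg_A(y)-1,0)$, then $\Psi(A)-\Psi(A_1)-\Psi(A_2)$ counts the vertices with a neighbor in both $A_1$ and $A_2$. Lemmas \ref{lem:split} and \ref{lem:iterate} therefore show that
\begin{equation}\label{eq:starlinear}
\sum_{y\in Y}\max(\deg_A(y)-1,0)\geq k|A|-(2^k-1)f_X
\end{equation}
for all $A\subseteq X$ and all integers $k\geq0$.

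\begin{proofof}{\ref{thm:kraft}}
Suppose first that all vertices of $X$ have the same degree $D$. At least $\tau(X)\geq|X|-f_X$ vertices of $Y$ have a neighbor in $X$, so for $A=X$ the left side of (\ref{eq:starlinear}) is at most $D|X|-|X|+f_X$. Taking $k=D$ gives $2^Df_X\geq|X|$, which is the required bound.

In general, let $D$ be the largest degree in $X$. If $x\in X$ has smaller degree, replace it by two vertices $x'$ and $x''$ with the same neighbors as $x$, and add to $Y$ a new vertex adjacent only to $x'$ and $x''$. This preserves $\sum_{x}2^{-\deg(x)}$. It also does not increase $f_X$. Indeed, a set containing at most one of $x',x''$ corresponds to a set in the old graph with the same size and the same value of $\tau$. If a set contains both, then replacing them by $x$ lowers its size by one and lowers $\tau$ by at least one. After finitely many such steps all degrees in $X$ equal $D$, and the first case applies.
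\end{proofof}

Theorem \ref{thm:kraft} is sharp. Take a rooted tree in which every internal node has two children, let $X$ be its leaves and $Y$ its internal nodes, and join each leaf to all of its ancestors. The paths from the root to a non-empty set $A\subseteq X$ branch at exactly $|A|-1$ nodes, so $f_X=1$. The theorem then reduces to Kraft's inequality, which holds with equality for such a tree.

\section{Induced star forests in sparse bipartite graphs}\label{sec:stars}

By (\ref{eq:s}), Theorem \ref{thm:kraft} and convexity, $\sigma(d)\geq2^{-d-1}$. This already improves the bound of \cite{CFS} for every $d$. However, it charges each edge to both of its ends. By charging an edge only to the end of smaller degree, in a suitable sense, we can halve the exponent.

\begin{theorem}\label{thm:star}
There is a constant $c>0$ such that every bipartite graph with $n$ vertices and average degree at most $d$ has an induced star forest on at least $(\frac12+c2^{-d/2})n$ vertices.
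\end{theorem}

For a set of vertices $A$, let $e^*(A)$ be the sum of $\deg_A(v)$ over those vertices $v$ with $\deg_A(v)\geq2$. The following lemma will be used for both star forests and forests.

\begin{lemma}\label{lem:twosides}
Let $G$ be a bipartite graph with parts $X$ and $Y$, with $n$ vertices and average degree at most $d$. Let $\frac89\leq\theta\leq1$ and $f_1,f_2\geq0$. Suppose that, for all integers $k\geq0$, all $A\subseteq X$ and all $B\subseteq Y$,
\[k|A|\leq\theta e^*(A)+2^kf_1\qquad\mbox{and}\qquad k|B|\leq\theta e^*(B)+2^kf_2.\]
Then $f_1+f_2\geq2^{-\theta d/2-93}n$.
\end{lemma}

\begin{proof}
Let $V=V(G)$ and $f=f_1+f_2$. Since $e^*(A)=e^*(A\cap X)+e^*(A\cap Y)$, we have
\begin{equation}\label{eq:hyp}
k|A|\leq\theta e^*(A)+2^kf
\end{equation}
for every $A\subseteq V$. This holds for all integers $k$, being trivial when $k<0$.

Delete the vertices of $G$ one at a time, always choosing a vertex of maximum degree in the remaining graph, and let $g(v)$ be the degree of $v$ when it is deleted. The values $g(v)$ never increase during this process. Hence, for $j\geq0$, the set $L_j=\{v:g(v)<2^j\}$ induces a graph of maximum degree less than $2^j$ with $e(L_j)=\sum_{v\in L_j}g(v)$ edges.

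Choose $J\geq0$ to maximize $\theta e(L_J)-2Jn$. As $e(L_0)=0$, we have
\begin{equation}\label{eq:J}
\theta e(L_J)\geq2Jn.
\end{equation}
Partition $V$ into the sets $V_0=L_J$ and $V_i=L_{J+i}\setminus L_{J+i-1}$ for $i\geq1$. By the choice of $J$, for $i\geq1$,
\[\theta\,2^{J+i-1}|V_i|\leq\theta\big(e(L_{J+i})-e(L_J)\big)\leq2in.\]
Thus $|V_i|\leq5i2^{-i}n$ for $i\geq1$, and so
\begin{equation}\label{eq:tail}
\sum_{i\geq0}i|V_i|\leq5n\sum_{i\geq1}i^22^{-i}=30n.
\end{equation}

Fix $i\geq0$. Each vertex of $V_i$ shares a neighbor in $L_{J+i}$ with fewer than $4^{J+i}$ other vertices of $V_i$. We may therefore greedily partition $V_i$ into $4^{J+i}$ classes so that no vertex of $L_{J+i}$ has two neighbors in the same class. Every class $A$ then satisfies $e^*(A)\leq e(A,V\setminus L_{J+i})$. Put $\ell=\lceil\theta d/2\rceil+91$. Applying (\ref{eq:hyp}) with $k=\ell-2J-3i$ and summing over the classes, we get
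\[(\ell-2J-3i)|V_i|\leq\theta e(V_i,V\setminus L_{J+i})+2^{\ell-i}f.\]
Now sum over $i$. An edge counted on the right joins $V_i$ to some $V_{i'}$ with $i'>i$, so it is counted only once and does not lie inside $L_J$. By (\ref{eq:J}) and (\ref{eq:tail}),
\[(\ell-2J-90)n\leq\theta\big(e(G)-e(L_J)\big)+2^{\ell+1}f\leq\theta dn/2-2Jn+2^{\ell+1}f.\]
It follows that $2^{\ell+1}f\geq n$. Since $\ell+1\leq\theta d/2+93$, the proof is complete.
\end{proof}

\begin{proofof}{\ref{thm:star}}
The left side of (\ref{eq:starlinear}) is at most $e^*(A)$, and the same inequality holds with the two sides of the graph exchanged. Lemma \ref{lem:twosides} therefore applies with $\theta=1$, $f_1=f_X$ and $f_2=f_Y$. The result now follows from (\ref{eq:s}).
\end{proofof}

\section{Induced forests in sparse bipartite graphs}\label{sec:forests}

We will see in Section \ref{sec:constructions} that Theorem \ref{thm:star} is tight. Here we show that allowing arbitrary forests improves the exponent.

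\begin{theorem}\label{thm:forest}
There is a constant $c>0$ such that every bipartite graph with $n$ vertices and average degree at most $d$ has an induced forest on at least $(\frac12+c2^{-4d/9})n$ vertices.
\end{theorem}

The proof replaces Lemma \ref{lem:split} by a random cut. Let $\nabla(H)=|V(H)|-a(H)$ be the least number of vertices whose deletion makes $H$ acyclic. Let $\gamma(0)=0$ and $\gamma(j)=1-2^{1-j}$ for $j\geq1$, so that $\gamma(j)$ is the probability that a uniformly random two-coloring of a $j$-set uses both colors. For a bipartite graph $H$ with parts $A$ and $Y$, put
\[\Sigma(H)=\sum_{y\in Y}\gamma(\deg_H(y)).\]
The link between forests and random cuts comes from applying Theorem \ref{thm:kraft} with the two sides exchanged.

\begin{lemma}\label{lem:dual}
Every bipartite graph $H$ with parts $A$ and $Y$ satisfies $\nabla(H)\leq\Sigma(H)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ has no isolated vertices. Order $A$ linearly, and form $H'$ by deleting, for each $y\in Y$, the edge from $y$ to its first neighbor. By Theorem \ref{thm:kraft} applied to $H'$, there are sets $Y'\subseteq Y$ and $B\subseteq A$ such that
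\[|Y'|-|B|\geq\sum_{y\in Y}2^{1-\deg_H(y)}\]
and every vertex of $A\setminus B$ has at most one $H'$-neighbor in $Y'$. Suppose that $(A\setminus B)\cup Y'$ contains a cycle of $H$, and let $x$ be the last vertex of $A$ on it. Each of the two neighbors of $x$ on the cycle is adjacent to a vertex earlier than $x$. Both edges of the cycle at $x$ therefore belong to $H'$, a contradiction. Hence $\nabla(H)\leq|Y|-|Y'|+|B|\leq\Sigma(H)$.
\end{proof}

Paths through vertices of degree two allow a small saving.

\begin{lemma}\label{lem:saving}
Let $H$ be a bipartite graph with parts $A$ and $Y$ and let $R\subseteq A$. Suppose that each $w\in R$ is the middle vertex of a path $u\,y\,w\,y'u'$ in which $y$ and $y'$ have degree two in $H$ and $u,u'\notin R$. Then $\nabla(H)\leq\Sigma(H)-|R|/4$.
\end{lemma}

\begin{proof}
We use induction on $|R|$, the case $R=\emptyset$ being Lemma \ref{lem:dual}. Vertices of $Y$ with degree at most one affect neither side, so assume there are none. Fix $w\in R$ with its path $u\,y\,w\,y'u'$. Let $Z$ be the set of neighbors of $w$ other than $y$ and $y'$, and let $\mu=\sum_{z\in Z}2^{1-\deg(z)}$.

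If $\mu\geq1/4$, let $H'=H-w$. Since $\gamma(j)-\gamma(j-1)=2^{1-j}$ for $j\geq2$, we have
\[\nabla(H)\leq\nabla(H')+1\qquad\mbox{and}\qquad\Sigma(H)=\Sigma(H')+1+\mu.\]
If $\mu<1/4$, form $H'$ by deleting $Z$ and replacing $y,w,y'$ by a single vertex of $Y$ adjacent to $u$ and $u'$. Then $H-Z$ is a subdivision of $H'$, so
\[\nabla(H)\leq\nabla(H')+|Z|\qquad\mbox{and}\qquad\Sigma(H)=\Sigma(H')+|Z|-\mu+\tfrac12.\]
In both cases, $\Sigma(H)-\nabla(H)\geq\Sigma(H')-\nabla(H')+1/4$. The path of any other vertex of $R$ contains neither $w$ nor a neighbor of $w$, so the induction hypothesis applies to $H'$ and $R\setminus\{w\}$.
\end{proof}

Now let $G$ be a bipartite graph with parts $X$ and $Y$. Define
\[\psi(0)=\psi(1)=0,\qquad\psi(2)=\tfrac23,\qquad\psi(j)=\tfrac89j-1\quad\mbox{for }j\geq3,\]
and, for $A\subseteq X$, let $\Psi(A)=\sum_{y\in Y}\psi(\deg_A(y))$. Note that $0\leq\Psi(A)\leq\frac89e^*(A)$. The next lemma is the main step. It uses a device familiar from the max-cut problem, in which the ends of each edge of a matching are forced onto opposite sides of a random cut.

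\begin{lemma}\label{lem:forestsplit}
Let $f=a(G)-|Y|$. Then every $A\subseteq X$ has a partition $A=A_1\cup A_2$ satisfying {\rm(\ref{eq:rec})}.
\end{lemma}

\begin{proof}
Let $H=G[A\cup Y]$. Since $a(H)\leq a(G)$, we have $\nabla(H)\geq|A|-f$. Let $\Gamma$ be the multigraph on $A$ which has, for each $y\in Y$ with $\deg_A(y)=2$, an edge joining the two neighbors of $y$ in $A$. Write $m$ for its number of edges, and let
\[\Sigma_3=\sum_{y:\,\deg_A(y)\geq3}\gamma(\deg_A(y)).\]

Delete vertices of degree at least three from $\Gamma$, one at a time, until none remain. Let $D$ be the set of deleted vertices and $m'$ the number of edges of $\Gamma-D$, so that $|D|\leq(m-m')/3$. The components of $\Gamma-D$ are paths and cycles, where a double edge counts as a cycle of length two. Form $R$ by taking one vertex from each odd cycle. Then $\Gamma-D$ has a matching $M$ with $|M|\geq(m'-|R|)/2$. Moreover, Lemma \ref{lem:saving} applies to $H-D$ and $R$, and $\Sigma(H-D)\leq\Sigma_3+m'/2$. Therefore,
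\begin{equation}\label{eq:cost}
|A|-f\leq|D|+\nabla(H-D)\leq\frac{m-m'}3+\Sigma_3+\frac{m'}2-\frac{|R|}4\leq\Sigma_3+\frac{m+|M|}3.
\end{equation}

Choose the partition at random. For each edge of $M$, place a uniformly random end in $A_1$ and the other end in $A_2$. Place every other vertex of $A$ in a uniformly random part. All of these choices are made independently. For $y\in Y$, write $j=\deg_A(y)$ and $j_i=\deg_{A_i}(y)$, and let
\[\Delta_y=\psi(j)-\psi(j_1)-\psi(j_2).\]
By (\ref{eq:cost}), it suffices to show that $\sum_y\mathbb E[\Delta_y]\geq\Sigma_3+(m+|M|)/3$.

If $j\leq1$, then $\Delta_y=0$. If $j=2$, then $\Delta_y$ is $2/3$ when the two neighbors of $y$ are separated and $0$ otherwise. They are separated with probability at least $1/2$, and with probability $1$ if $y$ corresponds to an edge of $M$. The vertices with $j=2$ thus contribute at least $(m+|M|)/3$.

Finally, suppose that $j\geq3$. For every $t\geq0$,
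\[\psi(t)=\tfrac89t-\mathbf 1[t\geq1]-\tfrac19\big(\mathbf 1[t=2]-\mathbf 1[t=1]\big).\]
As $j_1$ and $j_2$ have the same distribution, it follows that
\[\mathbb E[\Delta_y]=\mathbb P[j_1,j_2\geq1]+\tfrac29\big(\mathbb P[j_1=2]-\mathbb P[j_1=1]\big).\]
Let $p$ be the number of edges of $M$ with both ends adjacent to $y$. Then $j_1-p$ is binomial with parameters $j-2p$ and $1/2$. The first term above equals $\gamma(j)$ if $p=0$ and equals $1$ otherwise. The second term is non-negative: for $p=0$ because $\binom j2\geq j$, for $p=1$ because $j-2\geq1$, and for $p\geq2$ because $j_1\geq2$. Hence $\mathbb E[\Delta_y]\geq\gamma(j)$, and these vertices contribute at least $\Sigma_3$.
\end{proof}

\begin{proofof}{\ref{thm:forest}}
Let $f_1=a(G)-|Y|$ and $f_2=a(G)-|X|$, both of which are non-negative. By Lemmas \ref{lem:forestsplit} and \ref{lem:iterate},
\[k|A|\leq\Psi(A)+2^kf_1\leq\tfrac89e^*(A)+2^kf_1\]
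for all $A\subseteq X$ and all integers $k\geq0$. The same holds for subsets of $Y$, with $f_2$ in place of $f_1$. Lemma \ref{lem:twosides} with $\theta=8/9$ now gives $2a(G)-n=f_1+f_2\geq2^{-4d/9-93}n$.
\end{proofof}

\section{Graphs with no large induced forest}\label{sec:constructions}

We now turn to the upper bounds.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $d\geq1$,
\[\sigma(d)\leq C2^{-d/2}\qquad\mbox{and}\qquad\delta(d)\leq C7^{-d/8}.\]
\end{theorem}

We will first find unbalanced bipartite graphs in which one cannot do much better than taking a specified side. We then superimpose two of them, facing in opposite directions, together with a sparse random graph. For star forests, the unbalanced graph is the binary tree example from Section \ref{sec:degrees}. For forests, it is built from the Fano plane, the projective plane with seven points and seven lines.

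\begin{lemma}\label{lem:fano}
For every $k\geq1$, there is a bipartite graph $T$ with parts $P$ and $Q$ such that $|P|=7^k$, $|Q|\leq2|P|$, every vertex of $P$ has degree $4k$ and $a(T)\leq|Q|+1$.
\end{lemma}

\begin{proof}
Let $F$ be the graph joining each point of the Fano plane to the four lines which miss it. It is $4$-regular, with $14$ vertices and $28$ edges. We claim that $a(F)\leq8$. If nine vertices induce a forest, then the other five meet at least $20$ edges and so are independent. An independent set containing both a point and a line has at most four vertices, since all of its points lie on all of its lines. The five vertices therefore lie on one side, and the forest consists of the two remaining vertices of that side and the whole of the other side. But any two vertices on the same side of $F$ have two common neighbors, giving a cycle. This proves the claim.

Let $P$ be the set of words of length $k$ whose letters are points of the plane. Let $Q$ be the set of pairs $(u,\ell)$, where $u$ is a word of length between $0$ and $k-1$ and $\ell$ is a line. Join $(u,\ell)$ to each word of $P$ which begins with $u$ and whose next letter is not on $\ell$. Every vertex of $P$ has degree $4k$, and $|Q|=7(7^k-1)/6\leq2|P|$.

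Suppose that $A\cup(Q\setminus B)$ induces a forest, where $\emptyset\neq A\subseteq P$ and $B\subseteq Q$. For each proper prefix $u$ of a word in $A$, let $b(u)$ be the number of letters which follow $u$ in words of $A$, and choose one such word for each letter. These $b(u)$ words and the seven vertices $(u,\ell)$ induce a copy of an induced subgraph of $F$. By the claim, at least $b(u)-1$ of the vertices $(u,\ell)$ are in $B$. Summing over $u$ gives $|B|\geq\sum_u(b(u)-1)=|A|-1$, so the forest has at most $|Q|+1$ vertices.
\end{proof}

The random part of the construction is a routine expansion estimate.

\begin{lemma}\label{lem:expander}
There is a positive integer $K$ with the following property. If $|P|=m\geq2$ and $|Z|=4m$, then there are sets $Z_p\subseteq Z$ for $p\in P$, each of size at most $K$, such that, for every $W\subseteq Z$ with $|W|\leq3m$, at most $|W|/6$ elements $p\in P$ satisfy $|Z_p\setminus W|\leq1$.
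\end{lemma}

\begin{proof}
Form each $Z_p$ by making $K$ uniformly random picks from $Z$, all picks being independent. If the conclusion fails for $W$, then there are $u=\lfloor|W|/6\rfloor+1$ elements $p$ with $|Z_p\setminus W|\leq1$. Fix $u$ with $1\leq u\leq m$, and let $t=\min(6u,3m+1)$ and $\rho=t/(4m)\leq7/8$. Every $W$ giving this value of $u$ has $|W|+1\leq t$.

There are at most $(e/\rho)^t\leq(e/\rho)^{6u}$ choices for $W$ and at most $(em/u)^u\leq(2e/\rho)^u$ choices for the $u$ elements. If $|Z_p\setminus W|\leq1$, then one of the picks for $p$, say $z$, is such that the other $K-1$ picks lie in $W\cup\{z\}$. This has probability at most $K\rho^{K-1}$. For $K\geq8$, the probability of failure is therefore at most
\[\sum_{u\geq1}\big(2e^7K(7/8)^{K-8}\big)^u,\]
which is less than $1$ when $K$ is a large enough constant.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $T$ be a bipartite graph with parts $P$ and $Q$, where $|P|=m\geq2$, $|Q|\leq2m$ and every vertex of $P$ has degree $r$. Then there is a bipartite graph $G$ with $12m$ vertices and average degree at most $2(r+K)$ for which the following hold.
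\begin{itemize}
\item[{\rm(i)}] If $a(T)\leq|Q|+1$, then $a(G)\leq6m+1$.
\item[{\rm(ii)}] If, for every $A\subseteq P$, at least $|A|-1$ vertices of $T$ have two or more neighbors in $A$, then $s(G)\leq6m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding isolated vertices to $Q$ does not affect the hypotheses, so assume that $|Q|=2m$. Take a new set $Z$ of size $4m$ and sets $Z_p$ as in Lemma \ref{lem:expander}. Define a bipartite graph $T^+$ with parts $P\times[6]$ and $Q\cup Z$ by joining $(p,i)$ to the neighbors of $p$ in $T$ and to all of $Z_p$. We call $\{p\}\times[6]$ the {\it block} of $p$.

Let $X$ and $Y$ be disjoint sets of size $6m$. Let $G$ be the union of two copies of $T^+$ between $X$ and $Y$, with $X$ playing the role of $P\times[6]$ in the first copy and $Y$ playing this role in the second. Then $G$ has at most $12m(r+K)$ edges, as required.

Suppose that $S$ induces a forest in $G$ and that $|S|\geq6m$. By symmetry, we may assume that $|S\cap Y|\geq3m$. From now on we use only the first copy of $T^+$, so that $X=P\times[6]$ and $Y=Q\cup Z$. Let $W=Z\setminus S$ and $B=Q\setminus S$, and note that $|W|\leq3m$.

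Call $p\in P$ {\it weak} if $|Z_p\setminus W|\leq1$. By Lemma \ref{lem:expander}, the blocks of weak elements contain at most $|W|$ vertices in total. Any other block has two common neighbors in $S\cap Z$ and so contains at most one vertex of $S$. Let $A$ be the set of vertices of $S$ in these other blocks. Then $|S\cap X|\leq|A|+|W|$, and we may identify $A$ with a subset of $P$.

In case (i), the set $A\cup(Q\setminus B)$ induces a forest in $T$, so $|B|\geq|A|-1$. In case (ii), suppose that $S$ induces a star forest. If some $q\in Q\cap S$ had two neighbors $x,x'\in A$, then, since $x$ has a neighbor $z\in S\cap Z$, the set $S$ would contain the path $x'qxz$. So every vertex of $Q$ with two or more neighbors in $A$ belongs to $B$, and again $|B|\geq|A|-1$. In both cases,
\[|S|\leq\big(|A|+|W|\big)+\big(6m-|W|-|B|\big)\leq6m+1,\]
which completes the proof.
\end{proof}

\begin{proofof}{\ref{thm:upper}}
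As $\sigma(d)\leq\delta(d)\leq1/2$, we may assume that $d\geq2K+8$.

For the first bound, let $k=\lfloor d/2\rfloor-K$. Let $P$ be the set of $2^k$ leaves of the complete binary tree of depth $k$ and $Q$ the set of its internal nodes, and form $T$ by joining each leaf to its $k$ ancestors. The paths from the root to a non-empty $A\subseteq P$ branch at $|A|-1$ nodes, each of which has at least two neighbors in $A$. Lemma \ref{lem:balance}(ii) then gives $\sigma(d)\leq1/(12\cdot2^k)=O(2^{-d/2})$.

For the second bound, let $k=\lfloor(d-2K)/8\rfloor$ and take $T$ from Lemma \ref{lem:fano}. Lemma \ref{lem:balance}(i) gives $\delta(d)\leq1/(12\cdot7^k)=O(7^{-d/8})$.
\end{proofof}

Taking disjoint copies of these graphs gives arbitrarily large examples for each fixed $d$. Theorems \ref{thm:star} and \ref{thm:upper} determine $\sigma(d)$ up to a constant factor. For forests, Theorems \ref{thm:forest} and \ref{thm:upper} place $\delta(d)^{1/d}$ between $2^{-4/9}\approx0.735$ and $7^{-1/8}\approx0.784$, up to a $o(1)$ term. It remains open whether $\delta(d)^{1/d}$ converges and, if so, to what limit. In particular, we do not know whether the Fano plane can be replaced by a more efficient configuration.

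\end{document}
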